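\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\cent}{cent}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\loss}{loss}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\rbm}{\textsc{Budgeted Red-Blue Median}\xspace}
\newcommand{\km}{\textsc{$k$-Median}\xspace}
\newcommand{\mm}{\textsc{Matroid Median}\xspace}

\title{A Short and Exact Analysis of the Multiple-Swap Heuristic\\ for Budgeted Red-Blue Median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\rbm is the variant of \km in which every facility is red or blue and each colour has its own budget. Friggstad and Zhang [2016] proved that a solution which cannot be improved by exchanging up to $p$ facilities of each colour costs at most $5+O(1/\sqrt p)$ times the optimum.

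We give a short, self-contained proof of their theorem. It uses one inequality for swaps, applied in two cases, and makes no random choices. The proof also gives the sharper ratio $5+2/p$ for every $p\ge 1$. This equals the lower bound of Friggstad and Zhang, so it is the exact locality gap of the heuristic.
\end{abstract}

\section{Introduction}\label{sec:intro}

Local search algorithms for facility location take a few lines to state, and the work lies in bounding the cost of a local optimum. For \km this work is now textbook material. With two budgets in place of one, the known analyses are considerably longer.

An instance of \rbm consists of clients $C$, red facilities $\mathcal R$ and blue facilities $\mathcal B$ in a metric space with distance $d$, and two budgets $k_r\le|\mathcal R|$ and $k_b\le|\mathcal B|$, not both zero. A \emph{feasible solution} is a set $R\cup B$ with $R\subseteq\mathcal R$, $B\subseteq\mathcal B$, $|R|=k_r$ and $|B|=k_b$. We seek one that minimizes
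\[ \cost(R\cup B)=\sum_{j\in C}\ \min_{i\in R\cup B} d(i,j), \]
and we write $\OPT$ for the minimum.

\subsection{Previous Work}

For \km, the case of one colour, Arya et al.\ \cite{AGKMMP04} showed that local search with $p$ swaps has locality gap $3+2/p$. Gupta and Tangwongsan \cite{GT08} simplified the proof by mapping each optimum facility to its nearest facility in the local optimum.

Hajiaghayi, Khandekar and Kortsarz \cite{HKK12} proved that swapping one facility of each colour gives a constant ratio for \rbm. Friggstad and Zhang \cite{FZ16} (see also \cite{Z17}) proved the ratio $5+O(1/\sqrt p)$ for $p$ swaps. Theirs is the only proof of this bound that we know of. It forms three kinds of groups, merges the groups into blocks, and treats four cases according to the numbers of red and blue facilities in a block. Two of the cases use randomized swaps, and three have their own class of bad clients and their own cancellation step.

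The more general \mm problem has constant-factor approximations by LP rounding \cite{KKNSS11}, with ratios $8$ in \cite{S14} and $7.081$ in \cite{KLS18}. Local search for a related model with several groups of facilities is studied in \cite{ZYL24}.

\subsection{Our Results and Techniques}

The \emph{$p$-swap heuristic} repeatedly replaces a feasible solution $R\cup B$ by a cheaper feasible solution $R'\cup B'$ with $|R-R'|\le p$ and $|B-B'|\le p$. A solution with no such replacement is a \emph{local optimum}.

\begin{theorem}\label{thm:main}
For every integer $p\ge1$, every local optimum of the $p$-swap heuristic has cost at most $(5+2/p)\cdot\OPT$.
\end{theorem}

This implies the main theorem of \cite{FZ16}, and it has the same algorithmic consequence.

\begin{theorem}\label{thm:poly}
For each fixed $\epsilon>0$, a feasible solution of cost at most $(5+\epsilon)\cdot\OPT$ can be found in polynomial time.
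\end{theorem}

For all integers $1\le p\le \ell/2$, there is an instance with a local optimum of cost at least $\bigl(5+\frac2p-\frac{10p}{\ell+1}\bigr)\cdot\OPT$ \cite[Theorem 3]{FZ16}. Hence the ratio in Theorem~\ref{thm:main} is best possible for every $p$. In particular, the locality gap of the single-swap heuristic is exactly $7$. Our proofs use neither this lower bound nor any other cited result.

Several ingredients come from earlier work. The nearest-facility map is from \cite{GT08}, and centres and blocks are from \cite{HKK12}. Our blocks are a variant of those in \cite{FZ16}, built by direct counting. The idea of cancelling unwanted terms with additional single swaps is from \cite{FZ16}. Our first case is modelled on their Section~3.4, and the averaging in our second case goes back to \cite{AGKMMP04}.

Three changes shorten the proof.
\begin{itemize}
\item We do the cancellation once, for an arbitrary swap (Lemma~\ref{lem:swap}). After that, the argument never mentions clients or distances.
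\item We classify a block by a single count, which measures how many of its facilities are targets of the nearest-facility map. If there are few, one swap closes them all, however large the block is.
\item If there are many, we use one cheapest red facility in every swap that must close a red facility, including the cancelling swaps. The terms that \cite{FZ16} make small by random choices then cancel exactly.
\end{itemize}

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and builds the blocks. Section~\ref{sec:multiswap} proves Theorems~\ref{thm:main} and~\ref{thm:poly}, and Section~\ref{sec:conclusion} has closing remarks.

\section{Notation and Preliminaries}\label{sec:prelim}

Fix a local optimum $S=R\cup B$ and a global optimum $O=R^*\cup B^*$. We treat $S$ and $O$ as disjoint by giving each its own copy of any shared facility. This preserves local optimality: if a swap leaves both copies open, replacing one by an unopened facility of that colour gives a legal move of no greater cost.

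For a client $j$, let $s_j$ and $o_j$ be its nearest facilities in $S$ and $O$, at distances $c_j$ and $c^*_j$. For $o\in O$, let $\phi(o)$ be its nearest facility in $S$. For $i\in S$, put $\deg(i)=|\phi^{-1}(i)|$. All ties are broken arbitrarily.

\begin{definition}
A facility $i\in S$ is \emph{free} if $\deg(i)=0$ and is a \emph{hub} otherwise. The \emph{centre} $\cent(i)$ of a hub $i$ is the member of $\phi^{-1}(i)$ nearest to $i$. A set $U\subseteq S\cup O$ is \emph{balanced} if $|U\cap R|=|U\cap R^*|$ and $|U\cap B|=|U\cap B^*|$.
\end{definition}

Put $g_j=\max\{0,c_j-c^*_j\}$. For $U\subseteq S\cup O$ define
\[ \gain(U)=\sum_{j:\,o_j\in U} g_j \qquad\text{and}\qquad \loss(U)=\sum_{j:\,s_j\in U}2c^*_j. \]
Both functions are nonnegative and additive over disjoint sets. We omit braces around single facilities, and $[P]$ denotes $1$ if $P$ holds and $0$ otherwise.

\begin{lemma}\label{lem:blocks}
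After possibly exchanging the names of the colours, $S\cup O$ can be partitioned into balanced sets $T$, called \emph{blocks}, such that $T\cap O=\phi^{-1}(T\cap S)$ and $T\cap S$ is a disjoint union $L\cup D\cup F$ of the following form.
\begin{itemize}
\item $L$ consists of one or two hubs, the \emph{leaders}. If there are two, they differ in colour, and so do their centres.
\item $D$ consists of blue facilities $i$ with $\phi^{-1}(i)\subseteq R^*$, the \emph{donors}. A donor may be free.
\item $F$ consists of free red facilities, and $|F|\ge\sum_{i\in D}\deg(i)$.
\end{itemize}
\end{lemma}

\subsection{Generating the Blocks}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
The \emph{red excess} of a set $U$ is $|U\cap R^*|-|U\cap R|$, and its \emph{blue excess} is $|U\cap B^*|-|U\cap B|$. The \emph{stars} $\{i\}\cup\phi^{-1}(i)$, for $i\in S$, partition $S\cup O$, so their excesses sum to zero in each colour. Call $i$ \emph{deficient} if no member of $\phi^{-1}(i)$ has the colour of $i$. Its star then has excess $-1$ in the colour of $i$ and $\deg(i)$ in the other colour. Every other star belongs to a hub and has both excesses nonnegative.

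Form as many disjoint pairs as possible of a deficient red hub and a deficient blue hub. Name the colours so that no deficient red hub is left over. Start one block from the two stars of each pair, and one from the star of each hub that is not deficient. This defines the sets $L$, and every block so far has both excesses nonnegative.

The remaining stars are those of deficient blue facilities (blue excess $-1$) and those of free red facilities (red excess $-1$, blue excess $0$). Since the blue excesses sum to zero, we can distribute all stars of the first kind so that every block has blue excess $0$. This defines the sets $D$, and each block now has red excess at least $\sum_{i\in D}\deg(i)$. Since the red excesses sum to zero, we can distribute all free red facilities so that every block has red excess $0$. This defines the sets $F$.
\end{proof}

\subsection{Standard Bounds}

We need two familiar consequences of the triangle inequality \cite{GT08,HKK12}.

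\begin{lemma}\label{lem:standard}
Let $j\in C$ and $i=\phi(o_j)$. Then $d(j,i)\le c_j+2c^*_j$ and $d(i,\cent(i))\le c_j+c^*_j$.
\end{lemma}
\begin{proof}
We have $d(i,\cent(i))\le d(i,o_j)\le d(s_j,o_j)\le c_j+c^*_j$, and $d(j,i)\le c^*_j+d(i,o_j)$.
\end{proof}

\section{Multiswap Analysis}\label{sec:multiswap}

It is enough to compare gain and loss within each block.

\begin{theorem}\label{thm:block}
Every block $T$ satisfies $\gain(T)\le(2+1/p)\cdot\loss(T)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The blocks partition $S\cup O$, so
\[ \cost(S)-\OPT\le\gain(O)\le(2+1/p)\cdot\loss(S)=(4+2/p)\cdot\OPT. \qedhere \]
\end{proof}

A \emph{test swap} is a balanced set $W\subseteq S\cup O$ with $|W\cap R|\le p$ and $|W\cap B|\le p$ that contains the centre of each of its hubs. Let $\Delta_j(W)$ be the change in the connection cost of client $j$ when, starting from $S$, we close $W\cap S$ and open $W\cap O$. Local optimality gives $\sum_j\Delta_j(W)\ge0$.

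The troublesome clients are those for which $W$ closes both $s_j$ and $\phi(o_j)$ without opening $o_j$. The next lemma pays for them with a separate single swap that does open $o_j$.

\begin{lemma}\label{lem:swap}
Let $W$ be a test swap and let $X=\{x\in O-W:\phi(x)\in W\}$. For each $x\in X$, let $f_x$ be a free facility of the same colour as $x$. The $f_x$ need not be distinct and may lie in $W$. Then
\[ \gain(W)\le\alpha\cdot\loss(W)+\sum_{x\in X}\loss(f_x) \]
holds with $\alpha=2$. It holds with $\alpha=1$ if $W\cap S\subseteq\{\phi(x),f_x\}$ for every $x\in X$.
\end{lemma}

\begin{proof}
Each $W_x=\{f_x,x\}$ is a test swap. We show that every client $j$ satisfies
\begin{equation}\label{eq:client}
\Delta_j(W)+\sum_{x\in X}\Delta_j(W_x)\ \le\ -g_j\,[o_j\in W]+2c^*_j\Bigl(\alpha\,[s_j\in W]+\sum_{x\in X}[s_j=f_x]\Bigr).
\end{equation}
The lemma follows by summing over $j$, because the left sides have nonnegative sum.

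A swap that leaves $s_j$ open does not raise the cost of $j$. A swap that leaves $\phi(o_j)$ open raises it by at most $2c^*_j$, by Lemma~\ref{lem:standard}. No $W_x$ closes a hub, so
\begin{equation}\label{eq:aux}
\Delta_j(W_x)\le 2c^*_j\,[s_j=f_x]\qquad\text{for all }x\in X.
\end{equation}
There are three possibilities for $j$.
\begin{itemize}
\item \emph{$W$ opens $o_j$.} Then $\Delta_j(W)\le c^*_j-c_j\le -g_j+2c^*_j$. If $s_j\notin W$, we even have $\Delta_j(W)\le\min\{0,c^*_j-c_j\}=-g_j$. Adding \eqref{eq:aux} gives \eqref{eq:client}.

\item \emph{$W$ does not open $o_j$, but leaves $s_j$ or $\phi(o_j)$ open.} Then $\Delta_j(W)\le2c^*_j\,[s_j\in W]$. Adding \eqref{eq:aux} gives \eqref{eq:client}.

\item \emph{$W$ does not open $x=o_j$, and closes both $s_j$ and $i=\phi(x)$.} Then $x\in X$. Since $W$ opens $\cent(i)$ and $W_x$ opens $o_j$, Lemma~\ref{lem:standard} gives
\begin{align*}
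\Delta_j(W)+\Delta_j(W_x)&\le\bigl(d(j,i)+d(i,\cent(i))-c_j\bigr)+(c^*_j-c_j)\\
&\le d(j,i)-c_j+2c^*_j.
\end{align*}
The last expression is at most $4c^*_j$, and it equals $2c^*_j$ if $s_j=i$. When $\alpha=1$, the hypothesis says that $s_j$ is $i$ or $f_x$. So for either value of $\alpha$ the expression is at most $2c^*_j(\alpha+[s_j=f_x])$. Adding \eqref{eq:aux} for the other members of $X$ gives \eqref{eq:client}. \qedhere
\end{itemize}
\end{proof}

In particular, taking $W=\{f,o\}$, for which $X=\emptyset$, we obtain
\begin{equation}\label{eq:single}
\gain(o)\le\loss(f)\qquad\text{whenever $f$ is free and $o\in O$ has the colour of $f$.}
\end{equation}

We now prove Theorem~\ref{thm:block}. Fix a block $T$ with its sets $L,D,F$, and let $h$ be the number of hubs in $D$.

\subsection{Case $h<p$}\label{sec:few}

Let $K$ consist of all hubs of $T$ and their centres. Each of the four sets $R,R^*,B,B^*$ has at most $h+1\le p$ members in $K$: at most one from the leaders and their centres, and at most $h$ from the donors and their centres. Since $T$ is balanced, we can extend $K$ to a balanced set $W\subseteq T$ by adding, in each colour, facilities only on the side ($S$ or $O$) that has fewer. Then $W$ is a test swap.

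As $W$ contains every hub of $T$, the set $X$ of Lemma~\ref{lem:swap} is $(T-W)\cap O$, and every facility of $(T-W)\cap S$ is free. The set $T-W$ is balanced, so there is a colour-preserving bijection $x\mapsto f_x$ from $X$ to $(T-W)\cap S$. Lemma~\ref{lem:swap} with $\alpha=2$, and \eqref{eq:single} applied to each pair $\{f_x,x\}$, give
\[ \gain(W)\le2\loss(W)+\loss(T-W)\qquad\text{and}\qquad\gain(T-W)\le\loss(T-W). \]
Their sum is $\gain(T)\le2\loss(T)$.

\subsection{Case $h\ge p$}\label{sec:many}

Here $|D|\ge h\ge p$ and $|F|\ge h\ge 1$. Since $T$ is balanced and has at most one leader of each colour,
\[ |D|\le|T\cap B^*|\le|D|+1\qquad\text{and}\qquad|T\cap R^*|\le|F|+1. \]
Choose $f\in F$ of least loss and $o\in T\cap B^*$ of greatest gain. Let $Z\subseteq T\cap R^*$ be the set of centres of the $h$ hubs in $D$.

For a hub $i\in D$, the set $W=\{i,f,o,\cent(i)\}$ is a test swap, because $i,o$ are blue and $f,\cent(i)$ are red. Its set $X$ consists of the $\deg(i)-1$ members of $\phi^{-1}(i)$ other than $\cent(i)$. These are all red, so we may take $f_x=f$ for each of them. Then Lemma~\ref{lem:swap} applies with $\alpha=1$:
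\[ \gain(o)+\gain(\cent(i))\le\loss(i)+\deg(i)\cdot\loss(f). \]
For a free $i\in D$, we have $\gain(o)\le\loss(i)$ by \eqref{eq:single}. Summing over all donors, and using $\sum_{i\in D}\deg(i)\le|F|$ and the choice of $f$, we get
\[ |D|\cdot\gain(o)+\gain(Z)\le\loss(D)+|F|\cdot\loss(f)\le\loss(T). \]
Multiply this by $1+1/p$. Since $(1+1/p)|D|\ge|D|+1\ge|T\cap B^*|$, the choice of $o$ yields
\begin{equation}\label{eq:blue}
\gain(T\cap B^*)+\gain(Z)\le(1+1/p)\cdot\loss(T).
\end{equation}
At most $|F|+1-h\le|F|$ facilities of $T\cap R^*$ lie outside $Z$. Applying \eqref{eq:single} to each of them and $f$ gives
\begin{equation}\label{eq:red}
\gain\bigl((T\cap R^*)-Z\bigr)\le|F|\cdot\loss(f)\le\loss(T).
\end{equation}
The sum of \eqref{eq:blue} and \eqref{eq:red} is $\gain(T)\le(2+1/p)\cdot\loss(T)$. This proves Theorem~\ref{thm:block}, and with it Theorem~\ref{thm:main}. \qed

\subsection{Running Time}

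\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We use the usual stopping rule of \cite{AGKMMP04}. Let $k=k_r+k_b$ and $0<\delta<1$, and accept a move only if it lowers the cost by more than a $\delta/(3k)$ fraction. For fixed $p$ and $\delta$ and rational distances, the search takes polynomial time. At the final solution $S$, every test swap satisfies $\sum_j\Delta_j(W)\ge-\frac{\delta}{3k}\cost(S)$.

The proof above adds up inequalities for test swaps with nonnegative weights. In Section~\ref{sec:few} their total weight is $1+2|X|$, and in Section~\ref{sec:many} it is at most $2(|D|+|F|)+|F|$. Both are at most $3|T\cap S|$, so the total over all blocks is at most $3k$. Hence $\cost(S)\le(5+2/p)\cdot\OPT+\delta\cost(S)$. Choose $p$ and $\delta$ with $(5+2/p)/(1-\delta)\le5+\epsilon$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:main} and the examples of \cite{FZ16} show that the locality gap of the $p$-swap heuristic for \rbm is exactly $5+2/p$. Swaps of size $O(1/\epsilon)$ therefore suffice for a $(5+\epsilon)$-approximation, where the earlier analysis used size $\Theta(1/\epsilon^2)$.

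Lemma~\ref{lem:swap} holds with the same proof for any number of colours. The restriction to two colours enters through the blocks of Lemma~\ref{lem:blocks}. It would be interesting to find a decomposition that determines the locality gap for three or more colours.

\begin{thebibliography}{99}

\bibitem{AGKMMP04}
V.~Arya, N.~Garg, R.~Khandekar, A.~Meyerson, K.~Munagala and V.~Pandit.
Local search heuristics for $k$-median and facility location problems.
\emph{SIAM J. Comput.} 33(3):544--562, 2004.

\bibitem{FZ16}
Z.~Friggstad and Y.~Zhang.
Tight analysis of a multiple-swap heuristic for budgeted red-blue median.
In \emph{Proc. ICALP}, LIPIcs 55, 75:1--75:13, 2016.
Section and theorem numbers refer to arXiv:1603.00973.

\bibitem{GT08}
A.~Gupta and K.~Tangwongsan.
Simpler analyses of local search algorithms for facility location.
arXiv:0809.2554, 2008.

\bibitem{HKK12}
M.~Hajiaghayi, R.~Khandekar and G.~Kortsarz.
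Local search algorithms for the red-blue median problem.
\emph{Algorithmica} 63(4):795--814, 2012.

\bibitem{KKNSS11}
R.~Krishnaswamy, A.~Kumar, V.~Nagarajan, Y.~Sabharwal and B.~Saha.
The matroid median problem.
In \emph{Proc. SODA}, 1117--1130, 2011.

\bibitem{KLS18}
R.~Krishnaswamy, S.~Li and S.~Sandeep.
Constant approximation for $k$-median and $k$-means with outliers via iterative rounding.
In \emph{Proc. STOC}, 2018.

\bibitem{S14}
C.~Swamy.
Improved approximation algorithms for matroid and knapsack median problems and applications.
In \emph{Proc. APPROX}, 2014. arXiv:1310.7834.

\bibitem{Z17}
Y.~Zhang.
\emph{Tight Analysis of Local Search Heuristics for the Red-Blue Median Problem}.
M.Sc. thesis, University of Alberta, 2017.

\bibitem{ZYL24}
Z.~Zhang, J.~Yang, L.~Liu, X.~Xu, G.~Rong and Q.~Feng.
Towards a theoretical understanding of why local search works for clustering with fair-center representation.
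In \emph{Proc. AAAI}, 2024.

\end{thebibliography}

\end{document}
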